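\documentclass[final,3p]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\wct}{\ensuremath{P\|\sum w_jC_j}}
\newcommand{\sched}[1]{\textup{\textsc{Sched}}$(#1)$}
\newcommand{\op}[1]{\textsf{#1}}
\newcommand{\para}[1]{\subparagraph*{\rm\bf #1.}}

\begin{document}

\begin{frontmatter}

\title{Weighted Completion Time with Restricted Job Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the complexity of minimising total weighted completion time on
identical machines, \wct, depends on the set $A$ of allowed job lengths.
If $A$ consists of at most two numbers, one dividing the other, we solve the problem in
polynomial time, however large the numbers are.
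For all other sets we show that the running time $n^{O(p)}$ of dynamic programming,
where $p=\max A/\gcd A$, has the optimal exponent up to a constant factor, unless the
Exponential Time Hypothesis fails.
The same reduction shows that \wct\ is W[$t$]-hard for every $t$ when parameterised by
the largest job length, and strongly NP-hard with just two distinct lengths.
All these results also hold with weights in place of lengths.
\end{abstract}

\end{frontmatter}


\section{Introduction}

Minimising the total weighted completion time of $n$ jobs on $m$ identical machines,
written \wct, is one of the basic problems of scheduling theory.
Sorting solves it on one machine \cite{Smith}, and on any number of machines when all
weights are equal \cite{CMM}.
In general it is NP-hard already for $m=2$ \cite{BCS}, and strongly NP-hard when $m$ is
part of the input \cite{GJ}.
It has a polynomial-time approximation scheme \cite{SW}.
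For fixed $m$ it is solved by the pseudopolynomial algorithm of Lawler and Moore
\cite{LM}, whose dependence on the total length of the jobs is essentially optimal under
the Strong Exponential Time Hypothesis \cite{BDW}.

A more recent line of work asks which small parameters make exact scheduling tractable
\cite{MvB}.
Mnich and Wiese \cite{MW} proved that makespan minimisation is fixed-parameter tractable
in the largest job length $p_{\max}$.
Knop and Kouteck\'y \cite{KK} proved that \wct\ is fixed-parameter tractable in $p_{\max}$
together with the largest weight $w_{\max}$, and W[1]-hard in $m$ even for unary input.
In their positive result, $w_{\max}$ can be replaced by the number of job types
\cite{KKLMO,FGM}.
Most recently, Bringmann, Hermelin, Koana and Shabtay \cite{BHKS} obtained the running
time $O(\min\{p_{\max},w_{\max}\}^{2m-2}\cdot n)$ for every fixed $m$.
Hence any two of the parameters $m$, $p_{\max}$, $w_{\max}$ give fixed-parameter
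tractability, and $m$ alone presumably does not.
This leaves open whether $p_{\max}$ alone suffices, as it does for makespan, and
likewise for $w_{\max}$.

\para{Restricted lengths}

We study this question for each finite set $A$ of allowed lengths separately, leaving
the weights and the number of machines unrestricted.
Scaling all lengths changes nothing, so we measure $A$ by its \emph{span}
$p=\max A/\gcd A$.
A routine dynamic program takes $n^{O(p)}$ steps, and we ask when the exponent has to
grow with $p$.

To the best of our knowledge, the complexity was unknown even for two distinct lengths.
By contrast, makespan minimisation is polynomial for any constant number of lengths, even
with job multiplicities written in binary \cite{GR}.
The closest classification we know concerns a different problem, feasibility on one
machine with release times and deadlines.
That problem is polynomial for lengths $\{1,p\}$ \cite{Sgall} and NP-complete for two
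non-unit lengths \cite{EW}.
In \wct\ there are no release times or deadlines, so a reduction has to control the
positions of jobs through their weights.

\para{Contribution}

Call $A$ \emph{tame} if it has at most two elements and $\min A$ divides $\max A$, and
\emph{wild} otherwise.
Our first result is a single polynomial-time algorithm for all tame sets
(Theorem~\ref{thm:tame}).
Our second and main result is that the exponent grows for all other sets: under the
Exponential Time Hypothesis (ETH), the optimal exponent for a wild set of span $p$ is
$\Theta(p)$, with constants independent of the set (Theorem~\ref{thm:eth}).

The same reduction answers the question above in the negative.
Parameterised by $p_{\max}$, the problem is W[$t$]-hard for every $t$, and XNLP-complete
for unary input (Theorem~\ref{thm:xnlp}).
It is strongly NP-hard with two distinct lengths, and with binary multiplicities it is
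NP-hard even for two \emph{fixed} lengths, such as $2$ and $33$ (Theorem~\ref{thm:np}).
By a known duality, everything transfers to restricted weights
(Corollary~\ref{cor:weights}).
For example, scheduling with weights in $\{1,w\}$ is polynomial, while scheduling with
weights in $\{2,w\}$ is strongly NP-hard.

The main step of the reduction is a choice of weights, derived from a perturbed cubic
polynomial, that confines every job to one or two prescribed start times.
It extends the sum-of-squares argument used when weights equal lengths \cite{BCS,KK},
and can be read as a dual solution of the arc-flow formulation of the problem \cite{KDI}.
With these weights a schedule encodes an integral circulation in which some pairs of arcs
carry equal flow.
Such \emph{homologous arcs} are a classical source of NP-hardness \cite{Sahni}.
Here the underlying graph is dictated by $A$, and we show that for every wild set it can
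simulate a program with $\Omega(p)$ integer variables.

\para{Overview}

Section~\ref{sec:prelim} fixes the notation and gives the general upper bound.
Section~\ref{sec:tame} treats tame sets.
The reduction occupies the next two sections: Section~\ref{sec:net} turns circulations
into schedules, and Section~\ref{sec:prog} turns programs into circulations.
The lower bounds are derived in Section~\ref{sec:wild}, and Section~\ref{sec:final} lists
the remaining questions.


\section{Restricted Lengths}
\label{sec:prelim}

We write $\N=\{0,1,\ldots\}$, and intervals denote sets of integers.
The second difference of a function $\varphi$ on integers is
$\Delta^2\varphi(s)=\varphi(s-1)-2\varphi(s)+\varphi(s+1)$.

\para{Schedules}

An instance consists of a number $m\geq 1$ of machines and $n$ jobs.
Job $j$ has a \emph{length} $p_j$ and a \emph{weight} $w_j$, both positive integers.
A \emph{schedule} gives each job a machine and a start time $S_j\in\N$.
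The job occupies the \emph{slots} $S_j,\ldots,S_j+p_j-1$ of its machine, and no slot of a
machine may be occupied twice.
The \emph{cost} of the schedule is $\sum_j w_j(S_j+p_j)$.
It differs from $\sum_j w_jS_j$ by a constant, and we mostly work with the latter sum.
The decision version asks for a schedule of cost at most a given threshold.

A schedule is \emph{compact} if no machine is idle before its last job ends.
As weights are positive, every optimal schedule is compact.
Given start times can be realised on $m$ machines if and only if every slot is occupied by
at most $m$ jobs: take the jobs in order of start times and put each on any free machine.

For a finite nonempty set $A$ of positive integers, \sched{A} is the restriction of the
problem to instances with all lengths in $A$.
Dividing the lengths by $\gcd A$ divides the cost of every compact schedule by the same
number.
In proofs we therefore assume $\gcd A=1$, so that the span of $A$ is $p=\max A$.

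\para{Encodings and complexity}

We write $|I|$ for the size of an instance $I$.
Jobs are listed one by one, except in the \emph{high-multiplicity encoding}, where $m$ and
the number of jobs of each occurring type $(p_j,w_j)$ are written in binary.
The class XNLP consists of the problems with parameter $k$ that are solvable
nondeterministically in time $\varphi(k)|I|^{O(1)}$ and, simultaneously, space
$\varphi(k)\log|I|$, for a computable $\varphi$.
XNLP-hardness refers to parameterised reductions computable in space
$\varphi(k)+O(\log|I|)$, and it implies W[$t$]-hardness for all $t$ \cite{BGNS}.

\para{Duality}

The following observation is attributed to Hall and Chudak in \cite{GW}; see \cite{BHKS}
for parallel machines.

\begin{lemma}\label{lem:dual}
Exchanging the length and the weight of every job preserves the optimal cost.
\end{lemma}

\begin{proof}
The cost of a compact schedule is the sum of $p_iw_j$ over the pairs of jobs on a common
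machine such that $i=j$ or $i$ precedes $j$.
Reversing the order on every machine and exchanging lengths with weights preserves this
sum.
\end{proof}

\para{Upper bound}

The machines are interchangeable, and at any moment each is at most $p$ time units from
being free.
It thus suffices to record how many machines have each residual time.
This is the usual counting abstraction, as applied to bounded interchangeable counters
in \cite{KL}.

\begin{lemma}\label{lem:dp}
If $A$ has span $p$, then \sched{A} is solvable in time $n^{O(p)}|I|^{O(1)}$.
For unary input, the problem parameterised by the span belongs to \textup{XNLP}.
\end{lemma}

\begin{proof}
We may assume $m\leq n$.
Some optimal schedule starts the jobs of each length in order of nonincreasing weight, and
it ends by time $np$.
We build such a schedule from left to right.
A state consists of the current time $t\leq np$, the number of started jobs of each length,
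and, for each $i\in[0,p]$, the number of machines with residual time $i$.
A transition either increments $t$, or starts the next job $j$ of some length on a free
machine at cost $w_j(t+p_j)$.
The optimum is a shortest path in an acyclic graph with at most $(np+1)(n+1)^{2p+1}$ states.
For unary input, a path can be guessed while storing one state and the accumulated cost,
in $O(p\log|I|)$ bits.
\end{proof}


\section{Tame Sets}
\label{sec:tame}

Let the instance have $a$ \emph{short} jobs of length $1$ and $b=n-a$ \emph{long} jobs of
length $p\geq 2$, where $p$ is written in binary.
We describe a relaxation that may start a negative number of long jobs at a given time.
The relaxation is a flow problem, and we show that its optimal solutions never use this
freedom.

We may assume that the weights are distinct.
Indeed, number the jobs $1,\ldots,n$ and replace $w_j$ by $(n^3p+1)w_j+j$.
Every compact schedule satisfies $\sum_j jS_j\leq n^3p$, so a schedule optimal for the new
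weights is optimal for the old ones.
Let $\alpha_1>\dots>\alpha_a$ and $\beta_1>\dots>\beta_b$ be the weights of the short and
of the long jobs.
The functions
\[
F(y)=\sum_{i>y}\alpha_i, \qquad\qquad G(y)=\sum_{i>y}\beta_i
\]
are convex and nonincreasing on $\N$.

\para{Plans}

For a function $u\colon\N\to\N$ with $\sum_t u(t)=a$, and for $t\in\Z$, let
\[
U(t)=\sum_{0\leq s\leq t}u(s), \qquad
Y(t)=\sum_{\substack{0\leq s\leq t\\ s\equiv t \ (\mathrm{mod}\ p)}}\bigl(m-u(s)\bigr), \qquad
x(t)=Y(t)-Y(t-1).
\]
We call $u$ a \emph{plan} if $Y(t)\geq 0$ for all $t$.
Its \emph{value} is $\sum_{t\geq 0}\bigl(F(U(t))+G(Y(t))\bigr)$.
This is a nonnegative integer, since eventually $U(t)=a$ and $Y(t)\geq b$.
The numbers $u(t)$ and $x(t)$ are meant to count the short and the long jobs starting at
time $t$.
By definition,
\begin{align}
u(t)+Y(t)-Y(t-p)&=m && (t\geq 0), \label{eq:slot}\\
u(t)-u(t-1)&=x(t-p)-x(t) && (t\geq 1). \label{eq:diff}
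\end{align}

\begin{lemma}\label{lem:plan}
For every compact schedule there is a plan of value at most $\sum_j w_jS_j$.
Conversely, for every plan $u$ with $x\geq 0$ there is a schedule that starts $u(t)$ short
jobs at each time $t$, and in which $\sum_j w_jS_j$ equals the value of $u$.
\end{lemma}

\begin{proof}
Note that $\sum_j w_jS_j$ is the sum, over $t\geq 0$, of the total weight of the jobs
starting after time $t$.

Given a compact schedule, append infinitely many dummy long jobs to every machine, and let
$u(t)$ count the short jobs starting at $t$.
Every slot is now occupied by exactly $m$ jobs.
The number of long jobs, real or dummy, started by time $t$ thus satisfies the recurrence
\eqref{eq:slot}, and equals $Y(t)$.
So $u$ is a plan, and the real jobs starting after $t$ weigh at least $F(U(t))+G(Y(t))$.

Conversely, start $u(t)$ short and $x(t)$ long jobs at each time $t$, heaviest first, using
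dummies once the real long jobs run out.
By \eqref{eq:slot} these jobs fit on $m$ machines, and the real jobs starting after $t$
weigh exactly $F(U(t))+G(Y(t))$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Every plan of minimum value satisfies $x\geq 0$.
\end{lemma}

\begin{proof}
Suppose not, and let $t$ be least with $x(t)<0$.
Then $t\geq 1$, because $x(0)=Y(0)\geq 0$.
Let $k\geq 1$ be least with $x(t+kp)\geq 0$, and let $k=\infty$ if there is no such number.
For finite $k$ put $t'=t+kp$, and note that $t'-1>t$.
By \eqref{eq:diff},
\[
u(t)=u(t-1)+x(t-p)-x(t)\geq 1, \qquad
u(t'-1)=u(t')+x(t')-x(t'-p)\geq 1.
\]
Move one unit from $u(t)$ to $u(t-1)$ and, if $k$ is finite, one unit from $u(t'-1)$ to
$u(t')$.

The only effect on $Y$ is that, for each $s=t+ip$ with $0\leq i<k$, the number $Y(s-1)$
decreases by one and $Y(s)$ increases by one.
The pairs $\{s-1,s\}$ are disjoint, and $Y(s-1)>Y(s)\geq 0$ held before the change.
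Hence we obtain a plan, and by convexity the sum of the terms $G(Y(\cdot))$ does not
increase.

The only effect on $U$ is that $U(t-1)$ increases by one and, for finite $k$, that
$U(t'-1)$ decreases by one.
In terms of the old $U$, the first change saves $\alpha_{U(t-1)+1}>0$, and the second costs
$\alpha_{U(t'-1)}$.
The cost is smaller than the saving, since
$U(t'-1)\geq U(t-1)+u(t)+u(t'-1)\geq U(t-1)+2$.
The value has decreased, a contradiction.
\end{proof}

\begin{theorem}\label{thm:tame}
There is a polynomial-time algorithm that solves \wct\ on all instances whose set of
lengths is tame.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:plan} and~\ref{lem:monotone}, a plan of minimum value yields an optimal
schedule.
This schedule is compact, so its start times lie in the set
\[
\TT=\{ip+j \mid 0\leq i<n,\ 0\leq j<\min(p,n)\},
\]
whose elements we list as $0=t_1<\dots<t_z$, with $z\leq n^2$.
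It therefore suffices to minimise over the plans supported in $\TT$.
The start times can then be read off from the values of $U$ and $Y$ on $\TT$.

Put $m_t=m(\lfloor t/p\rfloor+1)$.
Take a sink and two nodes $v_t,v'_t$ for each $t\in\TT$, and send $a$ units of flow from
$v_{t_z}$ to the sink along the following arcs:
\begin{itemize}
\item from $v_{t_{i+1}}$ to $v_{t_i}$, where flow $y$ costs $(t_{i+1}-t_i)F(y)$;
\item from $v_t$ to $v'_t$, at no cost;
\item from $v'_t$ to $v'_{t+p}$, or to the sink if $t+p\notin\TT$, with capacity $m_t$,
where flow $y$ costs $G(m_t-y)$.
\end{itemize}
If the arcs of the second kind carry $u(t)$, then those of the first kind carry $U(t_i)$,
and those of the third kind carry $m_t-Y(t)$.
For $t\in\N\setminus\TT$ we have $Y(t)=m_t$ if $t<np$, and $Y(t)\geq n+1-a>b$ otherwise.
In both cases $Y(t)\geq 0$, and $G(Y(t))$ does not depend on $u$.
Hence integral flows correspond to plans supported in $\TT$, and cost and value differ by a
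constant.

The network is acyclic, the costs are convex, and no arc carries more than $a$ units.
Replacing each arc by at most $a$ parallel unit arcs gives an ordinary minimum-cost flow
problem of polynomial size \cite[Ch.~14]{AMO}.
\end{proof}


\section{Twin Networks}
\label{sec:net}

In this section and the next, $A$ is a wild set with $\gcd A=1$ and $p=\max A\geq 4$.
Such a set has an element strictly between $1$ and $p$.
We single out two lengths $q,q'\in A$.
If $A$ meets $[2,p-2]$, then $q$ is the least element of this intersection and $q'=p$.
Otherwise $q=p$ and $q'=p-1$.
In both cases
\begin{equation}\label{eq:qq}
q\neq q', \qquad q,q'\geq 2, \qquad 3q'>2q, \qquad p\in\{q,q'\}.
\end{equation}

\para{Networks}

Consider the directed graph on $\Z$ that has an arc $(r,t)$ from $t$ to $t+r$, for every
$r\in A$ and $t\in\Z$.
A \emph{twin network} consists of numbers $H\geq 2p^2$ and $B\geq 1$, a set
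$\Theta\subseteq[2p^2,H]$, and a nonempty interval
$J(r,t)=[\ell(r,t),h(r,t)]\subseteq[-B,B]$ for each arc.
An arc is \emph{closed} if its interval is $\{0\}$, and \emph{open} otherwise.
For $\tau\in\Theta$, the arcs $(q,\tau-1)$ and $(q,\tau)$ are \emph{twins}.
We require the following.
\begin{itemize}
\item[(N1)] Every open arc $(r,t)$ has $t\in[2p^2,H]$.
\item[(N2)] Twins have equal intervals, and distinct elements of $\Theta$ differ by at
least $4p$.
\item[(N3)] If $(r,t)$ is open and $r\notin\{q,q'\}$, then $|t-\tau|>2p$ for all
$\tau\in\Theta$.
\end{itemize}
A \emph{labelling} picks an integer $f(r,t)\in J(r,t)$ for every arc, with equal numbers
on twins.
The network is \emph{feasible} if some labelling is a circulation, that is,
\begin{equation}\label{eq:circ}
\sum_{r\in A}\bigl(f(r,t)-f(r,t-r)\bigr)=0 \qquad\text{for all } t\in\Z.
\end{equation}
We fix a twin network and put $T=H+3p^2$.
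Feasibility is reduced to \sched{A} in two steps: we first restrict the start times of
jobs explicitly, and then enforce the restrictions by weights.

\para{Windows}

A time $t$ is \emph{permitted} for a length $r\in A$ in the following three cases:
\begin{itemize}
\item $r=q'$;
\item $r=q$ and $t\notin\Theta$;
\item $r\notin\{q,q'\}$ and $|t-\tau|\geq 2p$ for all $\tau\in\Theta$.
\end{itemize}
A \emph{window} for $r$ is a subset of $[0,T]$, consisting of times permitted for $r$, that
has the form $\{t\}$, or $\{t,t+1\}$, or, if $r=q$, the form $\{\tau-1,\tau+1\}$ with
$\tau\in\Theta$.
Suppose each job $j$ has a window $W_j$ for its length.
A schedule is \emph{perfect} if $S_j\in W_j$ for all $j$, and every machine is busy in
exactly the slots $0,\ldots,T-1$.

\begin{lemma}\label{lem:windows}
One can construct a number $m\leq 2BpT$ of machines and a collection of jobs with windows,
of total length $mT$, that has a perfect schedule if and only if the network is feasible.
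The numbers of jobs of each length and window are computable in time polynomial in $T$ and
$\log B$.
\end{lemma}

\begin{proof}
Since $\gcd A=1$, every residue modulo $p$ is represented by a sum of fewer than $p$
elements of $A$, which breadth-first search finds.
So every integer that is at least $p^2$ is a sum of elements of $A$.

We first build a reference schedule.
Let $r\in A$, and let $t\in[2p^2,H+1]$ be permitted for $r$.
Start a job of length $r$ at time $t$.
Prepend jobs of length $q'$ until the first one starts in $[p^2,p^2+p-1]$, and append jobs
of length $q'$ until the last one completes in $[T-p^2-p+1,T-p^2]$.
The two remaining gaps, from time $0$ and up to time $T$, have length at least $p^2$, and
we fill them exactly with jobs of lengths in $A$.
These last jobs start at distance at least $2p$ from $\Theta$, so all start times are
permitted.
The reference schedule has $2B$ copies of this machine for each such pair $r,t$, and $m$
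is the resulting number of machines.
Let $c(r,t)$ count its jobs of length $r$ starting at $t$.
Then $c(r,t)=0$ if $t$ is not permitted for $r$, and $c(r,t)\geq 2B$ if
$t\in[2p^2,H+1]$ is permitted for $r$.

The collection consists of the following jobs.
\begin{itemize}
\item For each arc $(r,t)$ that is not a twin, $h(r,t)-\ell(r,t)$ jobs of length $r$ with
window $\{t,t+1\}$.
They \emph{belong} to this arc.
\item For each $\tau\in\Theta$, $h(q,\tau)-\ell(q,\tau)$ jobs of length $q$ with window
$\{\tau-1,\tau+1\}$.
They belong to both of the twins $(q,\tau-1)$ and $(q,\tau)$.
\item For each $r$ and each $t$ permitted for $r$, $c(r,t)+\ell(r,t)-h(r,t-1)$ jobs of
length $r$ with window $\{t\}$.
\end{itemize}
The last number is nonnegative: it equals $c(r,t)$ unless $(r,t-1)$ or $(r,t)$ is open,
in which case $c(r,t)\geq 2B$ by (N1).
By (N1)--(N3), the set given to each job is a window for its length.

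Choose for every job a start time in its window.
Let $f(r,t)$ be $\ell(r,t)$ plus the number of jobs belonging to $(r,t)$ that take the
earlier of their two times.
Then $f$ is a labelling, and every labelling arises in this way.
We claim that the number of jobs of length $r$ starting at $t$ is
\begin{equation}\label{eq:count}
c(r,t)+f(r,t)-f(r,t-1).
\end{equation}
If $t$ is permitted for $r$, then these jobs are the ones with window $\{t\}$, together
with $f(r,t)-\ell(r,t)$ jobs belonging to $(r,t)$ and $h(r,t-1)-f(r,t-1)$ jobs belonging to
$(r,t-1)$.
The three numbers add up to \eqref{eq:count}.
If $t$ is not permitted, then no such job exists, $c(r,t)=0$, and the arcs $(r,t-1)$ and
$(r,t)$ are either twins or, by (N3), both closed.
So \eqref{eq:count} is zero, which proves the claim.

Summing \eqref{eq:count} over all $t$ shows that the collection has as many jobs of each
length as the reference schedule, and hence total length $mT$.
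Summing it over the start times in $[t-r+1,t]$, and then over $r$, shows that the number
of jobs occupying slot $t$ exceeds the same number in the reference schedule by the
left-hand side of \eqref{eq:circ}.
Thus $f$ is a circulation if and only if exactly $m$ jobs occupy each of the slots
$0,\ldots,T-1$ and none occupies any other slot.
This holds if and only if the chosen start times are those of a perfect schedule.
\end{proof}

\para{Weights}

For any function $V$, the increments $V(S_j+p_j)-V(S_j)$ telescope along a machine without
idle time.
If these increments are concave in $S_j$, they are bounded by their tangents, and the
slopes of the tangents can serve as weights.
A cubic $V$ with negative leading coefficient has this property for all lengths at once.
We perturb it so that the increments for length $q$ dip at the times in $\Theta$.

\begin{lemma}\label{lem:weights}
Given $m$ machines and jobs with windows, of total length $mT$, one can choose positive
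integer weights not exceeding $60pmT$, and a threshold, such that some schedule meets the
threshold if and only if there is a perfect schedule.
The weight of a job depends only on its length and window, and all the numbers are
computable in time polynomial in $T$ and $\log m$.
\end{lemma}

\begin{proof}
Let $\Lambda=10mT$.
Put $\varepsilon(\tau)=2q$ and $\varepsilon(\tau+q)=-2q$ for $\tau\in\Theta$, and let
$\varepsilon$ vanish elsewhere.
Define
\[
V(t)=\Lambda t^2-t^3+\varepsilon(t), \qquad\qquad D_r(s)=V(s+r)-V(s).
\]
Then $D_r=Q_r+\delta_r$, where
\[
Q_r(s)=-3rs^2+(2\Lambda r-3r^2)s+\Lambda r^2-r^3, \qquad
\delta_r(s)=\varepsilon(s+r)-\varepsilon(s).
\]
We have $\Delta^2Q_r=-6r$ and $|\delta_r|\leq 4p$.
Moreover, $\delta_r$ vanishes outside the intervals $[\tau-p,\tau+p]$ for $\tau\in\Theta$.
By (N2) these intervals are at least $2p$ apart, so we may examine them one at a time.

For each $r\in A$ we define a function $\widehat D_r$ with
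$|\widehat D_r-Q_r|\leq 3p$ such that
\begin{equation}\label{eq:concave}
\Delta^2\widehat D_r(s)=0 \ \text{ if } r=q \text{ and } s\in\Theta, \qquad
\Delta^2\widehat D_r(s)<0 \ \text{ otherwise.}
\end{equation}

\para{Case I: $r=q'$}

Let $\widehat D_r=D_r$.
Near $\tau$, the function $\delta_r$ equals $2q$ at $\tau-q'$ and $\tau+q$, equals $-2q$ at
$\tau$ and $\tau+q-q'$, and is zero elsewhere.
These four points are distinct.
Points of opposite signs are at distance $q$ or $q'$, so they are not adjacent.
Hence either $\delta_r(s)=-2q$ and both neighbouring values are at most $0$, or
$\delta_r(s)\geq 0$ and both neighbouring values are at most $2q$.
In both cases $\Delta^2\widehat D_r(s)\leq -6q'+4q<0$, by \eqref{eq:qq}.

\para{Case II: $r=q$}

Near $\tau$, the function $\delta_q$ equals $-4q$ at $\tau$, equals $2q$ at $\tau\pm q$,
and is zero elsewhere.
Let $\widehat D_q=D_q+q$ on $\Theta$, and $\widehat D_q=D_q$ elsewhere.
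Then $\widehat D_q-Q_q$ equals $-3q$ at $\tau$, and vanishes at $\tau\pm1$ because
$q\geq 2$.
This gives $\Delta^2\widehat D_q(\tau)=-6q+6q=0$.
At any $s\notin\Theta$, the function $\widehat D_q-Q_q$ is nonnegative and its neighbouring
values are at most $2q$, so $\Delta^2\widehat D_q(s)\leq -6q+4q<0$.

\para{Case III: $r\notin\{q,q'\}$}

Let $\widehat D_r=Q_r$, for which \eqref{eq:concave} is immediate.

\medskip

Now let job $j$ have length $r$, and let $t=\min W_j$ and $t'=\max W_j$.
Define
\[
w_j=\frac{\widehat D_r(t')-\widehat D_r(t)}{t'-t} \ \text{ if } t<t', \qquad\qquad
w_j=\frac{\widehat D_r(t+1)-\widehat D_r(t-1)}{2} \ \text{ if } t=t'.
\]
This is one of the differences $\widehat D_r(s+1)-\widehat D_r(s)$ with $s\in[-1,T]$, or
the mean of two of them.
Each such difference is within $6p$ of $r(2\Lambda-3r-6s-3)$.
Since $\Lambda\geq 10T\geq 50p^2$, it follows that $0<w_j\leq 3\Lambda p$.
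Also, $2w_j$ is an integer.

We claim that the function $s\mapsto D_r(s)-w_js$ attains its maximum over $\Z$ exactly on
$W_j$.
By \eqref{eq:concave}, the function $\widehat D_r$ is concave, and strictly so at the
permitted times $t$ and $t'$.
Hence $\widehat D_r(s)-w_js$ attains its maximum exactly on $[t,t']$.
In Case~I this is the claim.
In Case~II we have $D_q\leq\widehat D_q$ with equality exactly outside $\Theta$, and
$W_j=[t,t']\setminus\Theta$, so the claim follows.
In Case~III we have $W_j=[t,t']$, and $Q_r(s)-w_js$ falls short of its maximum by exactly
$3r(s-t)(s-t')$.
A point $s$ with $\delta_r(s)\neq 0$ is at distance at least $p$ from both $t$ and $t'$,
since these times are permitted.
The shortfall at $s$ is then at least $3p^2>4p\geq\delta_r(s)$, so adding $\delta_r$ does
not change the set of maximisers.
This proves the claim.

Let $\mu_j=D_r(t)-w_jt$ be the maximum in the claim.
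Consider a compact schedule in which the machines finish at times $L_1,\ldots,L_m$.
These times lie in $[0,mT]$ and have mean $T$.
On this interval $V$ is strictly convex, because $\Delta^2V\geq 2\Lambda-6mT-8p>0$ there.
Using the claim, telescoping on each machine with $V(0)=0$, and convexity, we obtain
\[
\sum_j w_jS_j \ \geq\ \sum_j\bigl(D_{p_j}(S_j)-\mu_j\bigr)
\ =\ \sum_{i=1}^m V(L_i)-\sum_j\mu_j
\ \geq\ mV(T)-\sum_j\mu_j .
\]
The first inequality is tight if and only if $S_j\in W_j$ for all $j$.
The second is tight if and only if $L_i=T$ for all $i$.
As optimal schedules are compact, some schedule has cost at most
$mV(T)-\sum_j\mu_j+\sum_jw_jp_j$ if and only if a perfect schedule exists.
Doubling the weights and this threshold makes them integers.
\end{proof}


\section{Programs}
\label{sec:prog}

The arcs of length $p$ form $p$ disjoint lines, one for each residue modulo $p$.
We use these lines as memory cells, shorter arcs to move amounts between cells, and twins
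to test equality.

\para{Cell programs}

A \emph{cell program} is a sequence of instructions acting on integer cells $R_i$, for
$i\in\Z/p\Z$, all initially zero.
There are three kinds of instructions.
\begin{itemize}
\item $\op{move}(i,r)$, for $r\in A\setminus\{p\}$, chooses an integer $z$ of any sign,
subtracts it from $R_i$ and adds it to $R_{i+r}$.
\item $\op{test}(i,J)$, for a nonempty interval $J$, requires $R_i\in J$.
\item $\op{twin}$ requires $R_{-1}=R_0$ if $q=p$.
If $q<p$, it instead chooses an integer $z$, subtracts it from both $R_{-1}$ and $R_0$, and
adds it to both $R_{q-1}$ and $R_q$.
These four cells are distinct, as $2\leq q\leq p-2$.
\end{itemize}
A run is \emph{accepting} if it meets all requirements and ends with all cells equal to
zero.
It is \emph{$B$-bounded} if all cell values and chosen amounts lie in $[-B,B]$.

\begin{lemma}\label{lem:cells}
Given $B$ and a cell program with $g$ instructions whose intervals lie in $[-B,B]$, one can
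construct, in time polynomial in $p$, $g$ and $\log B$, a twin network with bound $B$ and
$H=2p^2+5p(g+1)$ that is feasible if and only if the program has a $B$-bounded accepting
run.
\end{lemma}

\begin{proof}
Initially give the interval $[-B,B]$ to the arcs $(p,t)$ with $t\in[2p^2,H]$, and close all
other arcs.
Instruction number $e\in[1,g]$ takes place at time $t_e=2p^2+5pe+i$, where $i\in[0,p-1]$ is
the cell it names, and $i=0$ for \op{twin}.
For $\op{move}(i,r)$, set $J(r,t_e)=[-B,B]$.
For $\op{test}(i,J)$, set $J(p,t_e)=J$.
For \op{twin}, put $t_e$ into $\Theta$ and set $J(q,t_e-1)=J(q,t_e)=[-B,B]$.
The times $t_e$ are more than $4p$ apart and $p\in\{q,q'\}$, so (N1)--(N3) hold.

Equation \eqref{eq:circ} can be written as
\[
f(p,t)=f(p,t-p)+\sum_{r<p}f(r,t-r)-\sum_{r<p}f(r,t).
\]
Hence $f(p,\cdot)$ changes along a residue class only at the endpoints of open arcs of
length less than $p$.
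A flow $z$ on such an arc subtracts $z$ in the class of its tail and adds $z$ in the class
of its head.
The short arcs opened by instruction $e$ have all endpoints in $[t_e-1,t_e+p-1]$, in
distinct classes.
Read the value of $R_i$ after instruction $e$ as $f(p,t)$, for the unique $t\equiv i$ in
$[t_e+p,t_e+2p-1]$.
The cells then change exactly as the instructions prescribe, and the intervals and twins
express exactly their requirements and the bound $B$.
The closed arcs before time $2p^2$ and after time $H$ say that the cells are zero at the
start and at the end.
So the labellings that are circulations correspond to the $B$-bounded accepting runs.
\end{proof}

\para{Addition programs}

An \emph{addition program} is a sequence of instructions on integer variables
$X_1,\ldots,X_k$, all initially zero, of the forms
\[
X_i:\in J, \qquad\qquad X_i:=X_i+X_j, \qquad\qquad \op{assert}\ X_i=X_j .
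\]
The first instruction assigns to $X_i$ any element of a nonempty interval $J$, and the
second allows $i=j$.
The program is \emph{satisfiable} if some run meets all assertions.
For $M\geq 1$, it has \emph{range $M$} if all values lie in $[0,M]$ in every run, even when
assertions are ignored.

\begin{lemma}\label{lem:add}
Let $p\geq 4(k+5)$.
Given an addition program with $k$ variables, $g\geq 1$ instructions and range $M$, let
$B=4(k+1)M$.
One can construct, in time polynomial in $p$, $g$ and $\log M$, a cell program with
$O(p^3g)$ instructions and intervals in $[-B,B]$, which has a $B$-bounded accepting run if
and only if the addition program is satisfiable.
\end{lemma}

\begin{proof}
Join the cells $i$ and $i+r$ by an edge, for all $i$ and all $r\in A\setminus\{p\}$.
Since $\gcd A=1$, this is a connected Cayley graph of an abelian group, and it is well
known that such a graph has a Hamiltonian cycle \cite[Ch.~12]{Lovasz}.
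To construct one, add the generators one at a time.
If the current subgroup is spanned by a cycle or a single edge, then the next one is
spanned by the Cartesian product of that graph with a path, which is again Hamiltonian.
Fix an oriented Hamiltonian cycle $\Gamma$.
A \op{move} transfers any amount across any edge of $\Gamma$.

\para{Lists}

We store a list of at most $k+5$ integer \emph{items} in distinct cells, in their order
around $\Gamma$.
The other cells are \emph{vacant} and contain zero.
The positions of the items depend only on the point in the program, not on the run.
An item \emph{slides} to a vacant neighbouring cell by a \op{move} followed by a test that
its old cell is zero.
With $O(p^2)$ slides we can reach any placement having the same cyclic order: gather the
items into a block, rotate the block, and spread the items out again.

We implement four operations on lists.
\begin{itemize}
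\item \emph{Split} replaces an item by any two items with the same sum.
Make the next cell vacant and apply \op{move}.
\item \emph{Merge} replaces two consecutive items by their sum.
Bring them to neighbouring cells, apply \op{move}, and test one of the cells for zero.
\item \emph{Check} requires an item to lie in an interval.
This is a single \op{test}.
\item \emph{Equate} requires two consecutive items $y,y'$ to be equal.
\end{itemize}
For the last operation, delete from $\Gamma$ the two or four cells used by \op{twin}.
One of the remaining paths has at least $(p-4)/4\geq k+4$ cells.
Place all items other than $y,y'$ on this path, and place $y,y'$ in the cells $-1$ and $0$,
in whichever order respects the cyclic order.
Then apply \op{twin}.
If $q=p$, we are done.
If $q<p$, test the cells $-1$ and $0$ for zero.
Both tests can succeed if and only if $y=y'$, and then the cells $q-1$ and $q$ both hold
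this common value.
These cells lie outside the chosen path, so the same list is stored.

\para{Exchanging items}

The four operations can exchange two consecutive items $y,z$.
The gadget is an arithmetic relative of the planar crossover circuits \cite{McColl}.
Split $y$ into $(0,y)$, checking the zero.
Split the zero into $(-v,v)$, equate $v$ with $y$, and merge these two items.
This replaces $y$ by $(-y,2y)$.
The mirror image of this procedure replaces $z$ by $(2z,-z)$.
Merge the two middle items, split the result into two items and equate them, and finally
merge the left pair and the right pair:
\[
(y,z)\ \to\ (-y,\,2y,\,2z,\,-z)\ \to\ (-y,\,2y+2z,\,-z)\ \to\
(-y,\,y+z,\,y+z,\,-z)\ \to\ (z,y).
\]
For all $y,z$ the requirements can be met, and they force every choice.
The gadget uses at most three additional items, and no item exceeds $4\max(|y|,|z|)$ in
absolute value.
With $O(k)$ exchanges we can now merge or equate any two items of the list.

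\para{Simulation}

We keep one item for each variable, and one more item, the \emph{reserve}, equal to
$-(X_1+\dots+X_k)$.
Initially all these items are zero.
To simulate $X_i:\in J$, merge $X_i$ into the reserve, split a new $X_i$ off the reserve,
and check that it lies in $J$.
To simulate $X_i:=X_i+X_j$, split a new item off the reserve, equate it with $X_j$, and
merge it into $X_i$.
An assertion equates two items.
At the end we merge all items, which leaves every cell zero.

Outside exchanges the list has at most $k+2$ items, so it never has more than $k+5$.
Each instruction takes $O(k)$ list operations, and hence $O(p^3)$ cell instructions.
Every accepting run of the cell program gives a run of the addition program that meets all
assertions.
Conversely, such a run of the addition program gives an accepting run whose items have
absolute value at most $(k+1)M$ outside exchanges, and at most $B$ inside them.
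Every transferred amount is, up to sign, the value of an item, so this run is $B$-bounded.
\end{proof}


\section{Wild Sets}
\label{sec:wild}

We first collect the four translations in one statement.

\begin{lemma}\label{lem:main}
Let $A$ be a wild set of span $p\geq 4(k+5)$.
An addition program with $k$ variables, $g\geq 1$ instructions and range $M$ can be
translated into an instance of \sched{A} that is positive if and only if the program is
satisfiable.
The numbers of machines and jobs, and all weights, are at most $(pgM)^{O(1)}$.
For $\gcd A=1$, the high-multiplicity encoding of the instance is computable in time
polynomial in $p$, $g$ and $\log M$.
All exponents are absolute constants.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:add}, \ref{lem:cells}, \ref{lem:windows} and~\ref{lem:weights}, in
this order.
They give $B\leq pM$, $T=O(p^4g)$ and $m\leq 2BpT$, and there are at most $mT$ jobs.
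\end{proof}

\para{Cliques}

In \textsc{Chained Multicoloured Clique}, the vertex set $[1,N]$ of a graph is partitioned
into \emph{layers} $1,\ldots,L$, and each layer is partitioned into $k\geq 2$ nonempty
\emph{classes}.
The task is to pick one vertex from every class so that any two picked vertices from the
same layer, or from consecutive layers, are adjacent.
The problem is XNLP-complete with parameter $k$ \cite{BGNS}.
The case $L=1$ is \textsc{Multicoloured Clique}, which is NP-hard when $k$ is part of the
input.

\begin{lemma}\label{lem:clique}
Given an instance of \textsc{Chained Multicoloured Clique} and a wild set $A$ with
$\gcd A=1$ and span $p\geq 8k+36$, one can compute an equivalent instance of \sched{A},
written in unary, in time $(pN)^{O(1)}$.
\end{lemma}

\begin{proof}
We write an addition program with $k$ variables for the odd layers, $k$ variables for the
even layers, and four auxiliary variables $Z,C,S,S'$.
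It processes the layers in order.
For each class of the current layer it executes $X:\in[1,N]$ on the corresponding variable
$X$.
It then verifies every pair of distinct classes of which one is in the current layer and
the other in the current or the previous layer.

Let $X,X'$ be the variables of such a pair.
Set $C,S,S'$ to zero, using the interval $[0,0]$.
For each edge $vv'$ with $v$ in the first class and $v'$ in the second, execute
$Z:\in[0,1]$ and add $Z$ once to $C$, $v$ times to $S$, and $v'$ times to $S'$.
Finally execute $Z:\in[1,1]$ and assert $C=Z$, $S=X$ and $S'=X'$.
The first assertion says that exactly one edge was selected.
So the three assertions can be met if and only if $X$ and $X'$ are adjacent vertices of
the respective classes.

The program has $2k+4$ variables, $O(N^3)$ instructions and range $N^3$.
Since $p\geq 4(2k+9)$, Lemma~\ref{lem:main} applies.
\end{proof}

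The following lower bound matches Lemma~\ref{lem:dp} up to a constant factor in the
exponent.

\begin{theorem}\label{thm:eth}
Assuming \textup{ETH}, there are constants $\eta>0$ and $p_0$ such that, for every wild set
$A$ of span $p\geq p_0$, the problem \sched{A} cannot be solved in time $O(|I|^{\eta p})$,
even for unary input.
\end{theorem}

\begin{proof}
ETH gives $\gamma>0$ such that $3$-colourability of graphs with $\nu$ vertices cannot be
decided in time $O(3^{\gamma\nu})$ \cite{IPZ}.
Fix a wild set $A$ of span $p\geq 86$, and let $k=\lfloor(p-36)/8\rfloor\geq p/16$.
We use the standard grouping reduction to cliques (cf.\ \cite{CHKX}).
Split the $\nu$ vertices evenly into $k$ groups, form a class from the proper
$3$-colourings of each group, and join compatible colourings of different groups.
If a class is empty, the graph is not $3$-colourable.
Otherwise we get an equivalent instance of \textsc{Multicoloured Clique} with
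$N=O(3^{\nu/k})$.

Including the application of Lemma~\ref{lem:clique}, this produces an instance of \sched{A}
in time $O(3^{c\nu/k})$, where $c$ is an absolute constant.
An algorithm with running time $O(|I|^{\eta p})$ would thus decide $3$-colourability in
time $O(3^{c\nu/k}+3^{16c\eta\nu})$.
This is impossible for $\eta=\gamma/(16c)$ and $p\geq 16c/\gamma$.
\end{proof}

\begin{theorem}\label{thm:xnlp}
Let $\mathcal A$ be a decidable family of wild sets with unbounded spans.
The problem of solving a unary instance of \sched{A}, for a given $A\in\mathcal A$, is
\textup{XNLP}-complete when parameterised by the span of $A$.
Likewise, unary \wct\ parameterised by $p_{\max}$ is \textup{XNLP}-complete, and hence
\textup{W[$t$]}-hard for every $t$.
\end{theorem}

\begin{proof}
Membership follows from Lemma~\ref{lem:dp}.
For hardness, enumerate $\mathcal A$ until a set $A$ of span at least $8k+36$ appears, and
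apply Lemma~\ref{lem:clique}.
The set $A$ depends only on $k$, and so do the cycle $\Gamma$ and the space needed to record
a placement of the items.
The reduction is a composition of a constant number of stages.
Each stage runs through its input with a constant number of counters, and either substitutes
blocks of instructions, or evaluates explicit formulas and counts involving numbers of size
$(pN)^{O(1)}$.
It therefore works in space $\varphi(k)+O(\log N)$.
For the parameter $p_{\max}$, take the family of the sets $\{2,p\}$ with odd $p\geq 3$.
\end{proof}

\para{Two lengths}

Without parameters, the reduction gives NP-hardness with two distinct lengths.

\begin{theorem}\label{thm:np}
The problem \wct\ is strongly \textup{NP}-hard for lengths in $\{2,p\}$, and also for
lengths in $\{p-1,p\}$, where $p$ is part of the input.
In the high-multiplicity encoding, \sched{A} is \textup{NP}-hard for every fixed wild set
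$A$ of span at least $32$.
\end{theorem}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:clique} to \textsc{Multicoloured Clique} with
$p=8k+37$.
Both $\{2,p\}$ and $\{p-1,p\}$ are wild sets of span $p$.

For the second, take an instance of \textsc{Subset Sum} with positive integers
$a_1,\ldots,a_d$ and target $b$, all in binary.
We use three variables $Z,Y,S$.
For each $a_i$, execute $Z:\in[0,1]$ and $Y:\in[0,0]$.
Then, for each binary digit of $a_i$ starting from the most significant, execute $Y:=Y+Y$,
followed by $Y:=Y+Z$ if the digit is $1$.
Now $Y=a_iZ$, and we execute $S:=S+Y$.
After the last number, execute $Y:\in[b,b]$ and assert $S=Y$.
The program has linearly many instructions and range $b+\sum_i a_i$, and it is satisfiable
if and only if the instance is positive.
Lemma~\ref{lem:main} applies with $k=3$.
\end{proof}

\para{Restricted weights}

Lemma~\ref{lem:dual} preserves the size of an instance in every encoding, and so gives the
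following.

\begin{corollary}\label{cor:weights}
Lemma~\ref{lem:dp} and Theorems~\ref{thm:tame}, \ref{thm:eth}, \ref{thm:xnlp}
and~\ref{thm:np} remain true when the roles of lengths and weights are exchanged.
In particular, \wct\ is \textup{W[$t$]}-hard for every $t$ when parameterised by $w_{\max}$,
and strongly \textup{NP}-hard with two distinct weights.
\end{corollary}


\section{Final Remarks}
\label{sec:final}

Under ETH, the exponent of \sched{A} is now known up to a constant factor for every finite
set $A$: it is bounded for tame sets and proportional to the span for wild ones.
Divisibility helps only for two lengths, as the sets $\{1,2,2r\}$ with $r\geq 2$ are already
wild.
Together with \cite{KK,BHKS}, our results also complete the picture for the parameters $m$,
$p_{\max}$ and $w_{\max}$.
Unless $\mathrm{FPT}=\mathrm{W}[1]$, a combination of them makes \wct\ fixed-parameter
tractable if and only if it contains at least two of the three.

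Two questions are left unanswered here.
We have not determined the constant in the exponent $\Theta(p)$, which may depend on the
structure of $A$.
Also, in the high-multiplicity encoding our results cover neither the tame sets nor the wild
sets of span below $32$.
Is \sched{\{2,3\}} solvable in polynomial time in that encoding?


\end{document}
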